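\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\numberwithin{equation}{section}
\def\Rnum{{\mathbb R}}
\def\Znum{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\Uop{{\mathcal U}}
\def\X{{\mathcal X}}
\def\Z{{\mathcal Z}}
\def\Ball{{\mathcal B}}
\def\ip#1#2{\langle #1,#2\rangle_\alpha}

\begin{document}

\title{Peakon sheets and the Onsager conjecture\\ for the Euler-$\alpha$ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of peaked weak solutions of the Euler-$\alpha$ equations is constructed,
with the momentum concentrated on a line.
As happens for multi-peakons,
the weak formulation reduces exactly to an equation on the set where the peak lies.
One main result is a solution on the two- or three-dimensional torus
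whose energy is strictly decreasing
and which is continuously differentiable in time with values in the Besov space $B^1_{3,\infty}$.
This proves the open half of the Onsager conjecture formulated for these equations
by Beekie and Novack,
and it also decides the endpoint exponent, which the conjecture leaves out.
Convex integration is not used.
As a further result,
a single initial velocity is shown to generate a continuum of solutions
with the same critical regularity and with strictly decreasing energy.
The velocity gradient of all these solutions belongs to weak $L^3$,
whereas a gradient in $L^3$ forces conservation of energy.
In two dimensions, the sharp Sobolev exponent for conservation is found to be $4/3$.
\end{abstract}

\maketitle

\section{Introduction}

The Euler-$\alpha$ equations
\begin{equation}\label{EA}
v_t+u\cdot\nabla v+v^j\nabla u^j+\nabla P=0,
\quad
\nabla\cdot u=0,
\quad
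v=u-\alpha^2\Delta u
\end{equation}
were derived in 1998 \cite{HolMarRat} as a model for the motion of an ideal fluid
averaged over lengths smaller than $\alpha>0$.
They coincide with the equations of an inviscid second-grade fluid,
and they are the incompressible counterpart of the Camassa-Holm (CH) equation \cite{CamHol}.
On the torus $\T^d=(\Rnum/2\pi\Znum)^d$, $d=2,3$,
their smooth solutions conserve the energy
\begin{equation}\label{energy}
H(u)=\int_{\T^d}\big(|u|^2+\alpha^2|\nabla u|^2\big).
\end{equation}

For the ordinary Euler equations,
Onsager \cite{Ons} predicted in 1949 that weak solutions conserve energy
when they have more than $1/3$ of a derivative, and need not do so when they have less.
The first statement was proved in Ref.~\cite{ConETit}.
The second was proved by convex integration in Ref.~\cite{Ise},
with intermittent and two-dimensional versions following in Refs.~\cite{NovVic,GirRad}.

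In 2021, Beekie and Novack \cite{BeeNov} posed the corresponding problem for equations \eqref{EA}.
Their Conjecture~1 consists of two statements:
\begin{itemize}
\item[(a)]
if $s>1$, every weak solution in $C^0_tH^1_x\cap L^3_tB^s_{3,\infty}$ conserves $H$;
\item[(b)]
if $s<1$, some weak solution in $C^0_tH^1_x\cap L^3_tB^s_{3,\infty}$ does not conserve $H$.
\end{itemize}
They proved (a).
A local energy balance and a conservation criterion of the same kind
were obtained by Boutros and Titi \cite{BouTit}.
In the direction of (b),
an intermittent convex integration scheme was used in Ref.~\cite{BeeNov}
to produce non-conservative solutions in $C^0_tH^\beta_x$ for some $\beta>1$.
To our knowledge this has remained the best result, and (b) has remained open.

A quite different source of weak solutions is known for the CH equation.
Its peakons are waves whose momentum is a sum of Dirac masses.
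Anco and Recio \cite{AncRec} showed that the existence of such waves owes nothing to integrability.
For every equation
\begin{equation}\label{fg}
m_t+f(u,u_x)m+(g(u,u_x)m)_x=0,
\quad
m=u-u_{xx},
\end{equation}
the insertion of a concentrated momentum into the weak formulation
makes all terms away from the peaks cancel,
and the jump conditions that survive form a closed dynamical system.
In higher dimensions, momentum supported on curves and surfaces
was studied by Holm and Marsden \cite{HolMar} for the EPDiff equation,
which has no incompressibility constraint.

In the present paper,
we apply this reduction to equations \eqref{EA} and use it to prove (b),
together with the endpoint case $s=1$.
The momentum will be concentrated on a line and directed along it, modulo a gradient.
We call the resulting velocity field a \emph{peakon sheet}.
The new feature is that the amplitude of a sheet can be allowed to grow like $|x|^{-2/3}$
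at finitely many points of the line.
Such a point exerts no force, so the weak equation continues to hold across it,
but it emits or absorbs energy at a non-zero rate.
The results are compared with the earlier ones in Table~\ref{table:results}.

\begin{table}[htb]
\centering
\caption{Energy of weak solutions in $C^0_tH^1_x$}
\label{table:results}
\begin{tabular}{c|c|c}
\hline
Regularity & Energy & Source\\
\hline\hline
$u\in L^3_tB^s_{3,\infty}$, $s>1$ & conserved & Ref.~\cite{BeeNov}\\
$u\in C^0_tH^\beta$, for some $\beta>1$ & can vary & Ref.~\cite{BeeNov}\\
\hline
$\nabla u\in L^3_tL^3$ & conserved & Proposition~\ref{prop:rigid}\\
$u\in C^1_tB^1_{3,\infty}$ and $\nabla u\in L^\infty_tL^{3,\infty}$ & can vary & Theorem~\ref{thm:main}\\
$u\in C^1_tH^\beta$, for all $\beta<4/3$ & can vary & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{table}

In section~\ref{sec:sheets},
the weak formulation of equations \eqref{EA} is evaluated on peakon sheets.
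This yields a one-dimensional equation of CH type for the amplitude.

In section~\ref{sec:hamiltonian},
the amplitude equation is put into Hamiltonian form on a finite interval,
and the rate of change of the energy is expressed by the fluxes at the two ends.
A stationary sheet that carries a constant non-zero flux is then obtained.

In section~\ref{sec:solutions},
two kinds of time-dependent sheets are derived from the stationary one.
The first has the separable form $u=U/(1+t)$, and so it loses all of its energy as $t\to\infty$.
The second starts from the stationary sheet and contains a free function of time,
whose sign decides whether energy is being gained or lost.
Consequently, uniqueness fails at the critical regularity
even among solutions with decreasing energy.

In section~\ref{sec:threshold},
these solutions are combined with a conservation criterion to give the main result:
the class $C^0_tH^1_x\cap L^3_tB^s_{3,\infty}$ enforces conservation of energy
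if and only if $s>1$.

Section~\ref{sec:remarks} lists some remaining questions.
Two lemmas from harmonic analysis are proved in the Appendix.

\section{Peakon sheets}\label{sec:sheets}

Throughout, $\alpha>0$ is fixed and repeated indices are summed.
We work on $\T^2$, with coordinates $(x,y)$, until section~\ref{sec:threshold},
but the definition of a weak solution is the same for $d=2,3$.

\subsection{Weak formulation}

Write
$\ip{u}{\phi}=\int(u\cdot\phi+\alpha^2\nabla u:\nabla\phi)$,
so that $H(u)=\ip{u}{u}$.
For a smooth divergence-free vector field $\phi$, put
\begin{equation}\label{Q}
Q(u,\phi)=\int_{\T^d}\Big(
u^iu^k\partial_k\phi^i
+\alpha^2\big(\partial_ju^i\partial_ju^k\partial_k\phi^i-\partial_ju^i\partial_ku^i\partial_j\phi^k\big)
+\alpha^2u^k\partial_ju^i\partial_j\partial_k\phi^i\Big).
\end{equation}
This is a continuous quadratic form in $u\in H^1$.
When $u$ is smooth and divergence-free, integration by parts gives
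\begin{equation}\label{Qsmooth}
Q(u,\phi)=\ip{u}{u\cdot\nabla\phi-\phi\cdot\nabla u}.
\end{equation}

We use the definition in Ref.~\cite{BeeNov}.
A \emph{weak solution} of equations \eqref{EA}
is a divergence-free field $u\in C^0([0,\tau];H^1)$ with zero mean such that
$\int_0^\tau(\ip{u}{\phi_t}+Q(u,\phi))\,dt=0$
for all smooth divergence-free $\phi$ with compact support in $0<t<\tau$.
By expanding $\phi$ in a Fourier series in space,
we see that this is equivalent to having
\begin{equation}\label{weak}
\frac{d}{dt}\ip{u}{\phi}=Q(u,\phi)
\end{equation}
for all smooth divergence-free $\phi$ that are independent of $t$.

\subsection{Sheets with a smooth amplitude}

Let $m(x)=\sum_{k\neq0}m_ke^{ikx}$ be a real function on $\T$ with zero mean.
The peakon sheet with amplitude $m$ is obtained by applying
the Leray projection and $(1-\alpha^2\Delta)^{-1}$ to the momentum $(m(x)\delta(y),0)$:
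\begin{equation}\label{sheet}
\Uop[m]=\frac{1}{2\pi}\sum_{k\neq0}\sum_{l\in\Znum}
\frac{m_k\,(l^2,-kl)}{(k^2+l^2)(1+\alpha^2(k^2+l^2))}\,e^{i(kx+ly)}.
\end{equation}
On the plane, the same operation applied to a constant $m$
would give a shear flow with the peakon profile $\frac{m}{2\alpha}e^{-|y|/\alpha}$.

The field $u=\Uop[m]$ is divergence-free and has zero mean,
with $u^1$ being even in $y$ and $u^2$ being odd in $y$.
Off the line $y=0$ it satisfies $\Delta(1-\alpha^2\Delta)u=0$ and hence is real analytic.
On this line it equals $(f,0)$, where
\begin{equation}\label{f}
f=\sum_{k\neq0}\kappa(|k|)m_ke^{ikx},
\quad
\kappa(k)=\frac1{2\pi}\sum_{l\in\Znum}\frac{l^2}{(k^2+l^2)(1+\alpha^2(k^2+l^2))}>0 .
\end{equation}
If $\mu^2=k^2+\alpha^{-2}$,
the last summand is $\mu^2/(l^2+\mu^2)-k^2/(l^2+k^2)$.
Therefore
\begin{equation}\label{kappa}
\kappa(k)=\tfrac12(\mu\coth\pi\mu-k\coth\pi k)=\frac{1}{4\alpha^2k}+O(k^{-3}),
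\quad
k\geq1 .
\end{equation}
For smooth divergence-free $\phi$, Parseval's identity yields
\begin{equation}\label{pairing}
\ip{\Uop[m]}{\phi}=\int_\T m(x)\phi^1(x,0)\,dx,
\quad
H(\Uop[m])=2\pi\sum_{k\neq0}\kappa(|k|)|m_k|^2=\int_\T mf\,dx .
\end{equation}
Since $L^{4/3}(\T)\subset H^{-1/2}(\T)$,
the map $m\mapsto\Uop[m]$ is bounded from $L^{4/3}$ to $H^1$.
Moreover, by expansion \eqref{kappa},
the map $m\mapsto f_x$ is a multiple of the Hilbert transform plus a convolution with a bounded function.
Thus $m\mapsto f$ is bounded from $L^{4/3}$ to $W^{1,4/3}$.

The next lemma is the counterpart of the jump conditions for multi-peakons in Ref.~\cite{AncRec}.

\begin{lem}\label{lem:jump}
If $m$ is smooth, $\phi$ is smooth and divergence-free, and $\chi(x)=\phi^1(x,0)$, then
\begin{equation}\label{Qsheet}
Q(\Uop[m],\phi)=\int_\T m(f\chi_x-f_x\chi)\,dx .
\end{equation}
\end{lem}

\begin{proof}
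Let $u=\Uop[m]$.
The Fourier series of $u$ and $u_x$ converge absolutely, so both are continuous.
Let $\eta_\epsilon(y)$ be an even mollifier supported in $|y|\leq\epsilon$,
and let $u_\epsilon$ be the convolution of $u$ with $\eta_\epsilon$ in $y$.
Then $u_\epsilon$ is smooth and divergence-free,
and $\ip{u_\epsilon}{\psi}=\int m\eta_\epsilon\psi^1$ for every smooth divergence-free $\psi$.
The commutator in identity \eqref{Qsmooth} is divergence-free, whence
\begin{equation*}
Q(u_\epsilon,\phi)=\int_{\T^2}m(x)\eta_\epsilon(y)
\big(u_\epsilon\cdot\nabla\phi^1-\phi^1\partial_xu^1_\epsilon-\phi^2\partial_yu^1_\epsilon\big)\,dx\,dy .
\end{equation*}
As $\epsilon\to0$, the left side tends to $Q(u,\phi)$,
while the first two terms on the right tend to the integral \eqref{Qsheet}.
In the third term, $\eta_\epsilon\partial_yu_\epsilon^1$ is odd in $y$,
and so $\phi^2(x,y)$ can be replaced by $\phi^2(x,y)-\phi^2(x,0)$.
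This term is therefore bounded by
$C\epsilon\|\eta_\epsilon\|_{L^2}\|u\|_{H^1}=O(\epsilon^{1/2})$.
\end{proof}

From relations \eqref{weak}, \eqref{pairing} and \eqref{Qsheet},
a sheet with a smooth amplitude $m(t,x)$ is a weak solution whenever
\begin{equation}\label{ampl}
m_t+f_xm+(fm)_x=0 .
\end{equation}
This has the form of the CH member of the family \eqref{fg},
except that $m$ is now obtained from the velocity $f$ by an operator of order one.
When $\kappa(k)$ is replaced by $1/k$,
it becomes the Wunsch equation \cite{Wun,BauKolPre}.

A stationary solution of equation \eqref{ampl} has $f^2m$ constant between the zeros of $f$.
Since $m$ scales like $f/x$, a non-zero constant suggests the behaviour
$|f|\sim|x|^{1/3}$ and $|m|\sim|x|^{-2/3}$ near a zero.
The product $mf_x$ is then not integrable,
and a symmetry will be needed to give a meaning to expression \eqref{Qsheet}.

\subsection{Sheets with a singular amplitude}

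Put
\begin{equation}
w(\xi)=(\sin\xi)^{1/3},
\quad
0<\xi<\pi,
\end{equation}
and let $\X$ be the Banach space of real functions $p$ on $(0,\pi)$
with $\|p\|_\X=\|w^2p\|_{L^\infty}<\infty$.
Note that $\X\subset L^{4/3}$.
Each $p\in\X$ is extended to be odd and $2\pi$-periodic, $p=\sum_{k\geq1}p_k\sin k\xi$.
For a positive integer $n$, to be chosen in section~\ref{sec:stationary}, we define
\begin{equation}\label{up}
u_p=\Uop[m],
\quad
m(x)=4\alpha^2p(nx).
\end{equation}
The velocity on the sheet is then $f(x)=g(nx)/n$, with
\begin{equation}\label{Kn}
g=K_np=\sum_{k\geq1}\kappa_n(k)p_k\sin k\xi,
\quad
\kappa_n(k)=4\alpha^2n\kappa(nk)=\frac1k+O\Big(\frac1{n^2k^3}\Big).
\end{equation}

\begin{prop}\label{prop:reduction}
Let $\gamma=8\alpha^2/n$.
For each smooth divergence-free $\phi$, there is a smooth, odd, $2\pi$-periodic function $\zeta$
such that, for all $p\in\X$ and $g=K_np$,
\begin{equation}\label{reduced}
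\ip{u_p}{\phi}=\gamma\int_0^\pi p\zeta\,d\xi,
\quad
Q(u_p,\phi)=\gamma\int_0^\pi p(g\zeta_\xi-g_\xi\zeta)\,d\xi,
\quad
H(u_p)=\gamma\int_0^\pi pg\,d\xi .
\end{equation}
The integrals converge absolutely.
\end{prop}

\begin{proof}
First take $p\in C_c^\infty(0,\pi)$.
Both $m$ and $f$ are odd and have period $2\pi/n$.
Hence $\int m\chi\,dx$ and the integral \eqref{Qsheet} are unchanged
when $\chi(x)$ is replaced by $\chi(x+2\pi/n)$ or by $-\chi(-x)$.
The average of $\chi$ over the finite group generated by these two operations
can be written as $\zeta(nx)/n$, with $\zeta$ smooth, odd and $2\pi$-periodic.
The substitution $\xi=nx$ in equations \eqref{pairing} and \eqref{Qsheet}
now gives the identities \eqref{reduced}.

For general $p\in\X$, choose $p^{(i)}\in C_c^\infty(0,\pi)$
that are bounded in $\X$ and converge to $p$ almost everywhere.
Since $\zeta(0)=\zeta(\pi)=0$, we have $|\zeta|\leq Cw^3$.
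By dominated convergence,
$p^{(i)}\to p$ in $L^{4/3}$ and $p^{(i)}\zeta\to p\zeta$ in $L^4$.
Consequently $u_{p^{(i)}}\to u_p$ in $H^1$,
and $K_np^{(i)}\to g$ in $W^{1,4/3}$ and uniformly.
Every term in the identities \eqref{reduced} passes to the limit by H\"older's inequality.
\end{proof}

To describe the regularity of these sheets,
let $\Delta_j$, $j\geq0$, be the Littlewood-Paley projections.
For fields with zero mean,
$\|u\|_{B^s_{q,\infty}}=\sup_j2^{js}\|\Delta_ju\|_{L^q}$.
We will use the space
\begin{equation}
\Z=B^{4/3}_{2,\infty}\cap B^{1/3}_{\infty,\infty},
\end{equation}
in which the second factor is the H\"older space $C^{1/3}$.
The following lemma is proved in the Appendix.

\begin{lem}\label{lem:regularity}
The linear map $p\mapsto u_p$ is bounded from $\X$ to $\Z$.
The space $\Z$ embeds continuously in $B^1_{3,\infty}$ and in $H^\beta$ for all $\beta<4/3$,
and $\|\nabla u\|_{L^{3,\infty}}\leq C\|u\|_\Z$.
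\end{lem}

\section{Hamiltonian structure}\label{sec:hamiltonian}

It is well known for the CH equation that the square root of the momentum is a conserved density.
We will use this density together with a coordinate that absorbs its singularities:
\begin{equation}\label{variables}
p=\frac{r^2}{w^2},
\quad
a=\int_0^\xi\frac{d\xi'}{w(\xi')},
\quad
0<a<L=\int_0^\pi\frac{d\xi}{w(\xi)}<\infty .
\end{equation}
Functions of $\xi$ are freely regarded as functions of $a$.
In this section and the next,
$\|\cdot\|_2$ and $(\cdot,\cdot)$ refer to $L^2=L^2((0,L),da)$,
and $\|\cdot\|_\infty$ is the norm of the real space $L^\infty=L^\infty(0,L)$.
Define
\begin{equation}\label{A}
A_nh=w^{-1}K_n(w^{-2}h),
\quad
F_n(r)=rA_n(r^2).
\end{equation}
We will see in section~\ref{sec:stationary} that $A_n$ is bounded on $L^\infty$.
The amplitude equation takes the form
\begin{equation}\label{ham}
r_t+J_a=0,
\quad
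J=F_n(r).
\end{equation}
Here the flux $J$ is the variational derivative of
$\frac14(r^2,A_n(r^2))=H(u_p)/(4\gamma)$,
and so equation \eqref{ham} is Hamiltonian with respect to the operator $-\partial_a$.
This operator is skew only up to boundary terms, which will account for the change in energy.

\subsection{Conservation laws}

Suppose that $r\in C^1([0,\tau];L^\infty)$,
that $r$ and $A_n(r^2)$ are bounded below by a positive constant,
and that equation \eqref{ham} holds for each $t$ in the sense of distributions on $(0,L)$.
We call such an $r$ a \emph{positive solution}.
Its flux $J$ is Lipschitz in $a$, and hence has values at $a=0$ and $a=L$.

For $p=r^2/w^2\in C^1([0,\tau];\X)$, we have $g=wA_n(r^2)\geq cw$ with $c>0$.
The relations $J/g=r/w$ and $J_a=wJ_\xi$ give
\begin{equation}\label{pt}
J^2=g^2p,
\quad
p_t=-\frac{2rJ_a}{w^2}=-\frac{(J^2)_\xi}{g}.
\end{equation}
We multiply the second equation by the function $\zeta$ in Proposition~\ref{prop:reduction}
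and integrate by parts over $(\epsilon,\pi-\epsilon)$,
where $J^2$ and $\zeta/g$ are absolutely continuous.
This yields
\begin{equation}
\int_\epsilon^{\pi-\epsilon}p_t\zeta\,d\xi
=\int_\epsilon^{\pi-\epsilon}p(g\zeta_\xi-g_\xi\zeta)\,d\xi
-\frac{J^2\zeta}{g}\Big|_\epsilon^{\pi-\epsilon}.
\end{equation}
The boundary term vanishes as $\epsilon\to0$, because $|\zeta/g|\leq Cw^2$.
By Proposition~\ref{prop:reduction}, what remains is exactly the weak equation \eqref{weak}.

In contrast, the boundary term survives when $\zeta$ is replaced by $g$.
Since $K_n$ is symmetric, we have
$\frac{d}{dt}H(u_p)=2\gamma\int_0^\pi p_tg\,d\xi=-2\gamma\int_0^\pi(J^2)_\xi\,d\xi$.
Together with Lemma~\ref{lem:regularity}, this proves the following result.

\begin{prop}\label{prop:balance}
If $r$ is a positive solution of equation \eqref{ham} and $p=r^2/w^2$,
then $u=u_p$ is a weak solution of the Euler-$\alpha$ equations on $\T^2$.
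It belongs to $C^1([0,\tau];\Z)$ and satisfies
\begin{equation}\label{balance}
\frac{d}{dt}H(u)=2\gamma\big(J(t,0)^2-J(t,L)^2\big).
\end{equation}
\end{prop}

\subsection{A stationary sheet}\label{sec:stationary}

We next look for a positive solution with $J=1$.
It is convenient to begin with the limiting case $n=\infty$,
where $K_\infty$ is the operator \eqref{Kn} with multiplier $1/k$,
and $A_\infty$, $F_\infty$ are defined by expressions \eqref{A}.
Two properties of $K_\infty$ will be needed.
The second is a form of the domination principle of potential theory \cite{Lan}.
Both are proved in the Appendix.

\begin{lem}\label{lem:model}
(i) $K_\infty$ has a positive symmetric kernel on $(0,\pi)^2$,
and $C^{-1}\leq A_\infty1\leq C$.
(ii) If $p\in\X$ and $p\leq0$ almost everywhere on the set $\{\xi\in(0,\pi):K_\infty p>0\}$,
then $K_\infty p\leq0$ on $(0,\pi)$.
\end{lem}

Let $G_n(\xi,\xi')$ denote the kernel of $K_n$.
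The kernel of $A_n$ with respect to $da$ is
$G_n(\xi,\xi')/(w(\xi)w(\xi'))$, which is symmetric.
From expansion \eqref{Kn} and the inequality $|\sin k\xi|\leq k\sin\xi$,
we get $|G_n-G_\infty|\leq Cn^{-2}w(\xi)^3$.
Since $w^{-2}$ is integrable in $\xi$, it follows that
\begin{equation}\label{An}
\|A_n-A_\infty\|_{L^\infty\to L^\infty}\leq Cn^{-2},
\end{equation}
and that the absolute value of the kernel of $A_n$ has uniformly bounded integrals in either variable.
By Schur's test, $A_n$ is bounded on $L^\infty$ and on $L^2$.
It is also non-negative on $L^2$,
because $(h,A_nh)=\frac\pi2\sum_k\kappa_n(k)p_k^2$ for $h\in L^\infty$ and $p=w^{-2}h$.

\begin{prop}\label{prop:stationary}
For all sufficiently large $n$,
there is $r_0\in L^\infty$, bounded below by a positive constant,
such that $F_n(r_0)=1$ and $F_n'(r_0)$ is invertible on $L^\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:model}(i),
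\begin{equation*}
\Phi(\sigma)=\log F_\infty(e^\sigma)=\sigma+\log A_\infty(e^{2\sigma})
\end{equation*}
is a smooth map of $L^\infty$ into itself.
Its derivative is $\Phi'(\sigma)=1+2M$,
where $Mh=A_\infty(e^{2\sigma}h)/A_\infty(e^{2\sigma})$.
Note that $M1=1$.

Suppose $h+\nu Mh=z$ with $0\leq\nu\leq2$, and put $c=\|z\|_\infty/(1+\nu)$.
Wherever $M(h-c)>0$, we have
\begin{equation*}
h-c=z-\nu Mh-c\leq\|z\|_\infty-(1+\nu)c=0 .
\end{equation*}
Lemma~\ref{lem:model}(ii), applied to $p=w^{-2}e^{2\sigma}(h-c)$, shows that $Mh\leq c$.
The same argument for $-h$ gives $Mh\geq-c$.
Hence $\|h\|_\infty\leq2\|(1+\nu M)h\|_\infty$ for all $0\leq\nu\leq2$.
By the method of continuity in $\nu$,
the operator $\Phi'(\sigma)$ is invertible and $\|\Phi'(\sigma)^{-1}\|\leq2$, for every $\sigma$.

We now argue as in Hadamard's global inverse function theorem.
The differential equation
$d\sigma/ds=-\Phi'(\sigma)^{-1}\Phi(0)$, $\sigma(0)=0$,
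has a smooth bounded right side, so its solution exists for $0\leq s\leq1$.
Along it, $\Phi(\sigma(s))=(1-s)\Phi(0)$.
Thus $r_*=e^{\sigma(1)}$ satisfies $F_\infty(r_*)=1$,
and the derivative $F_\infty'(r_*)h=\Phi'(\sigma(1))(h/r_*)$ is invertible.

Finally, apply the implicit function theorem to the map $(r,A)\mapsto rA(r^2)$
at $(r_*,A_\infty)$, with $A$ ranging over the bounded operators on $L^\infty$.
By estimate \eqref{An}, this gives the required $r_0$ near $r_*$ when $n$ is large.
\end{proof}

From now on, one such $n$ is fixed, and we write $A=A_n$ and $F=F_n$.

\subsection{The flux as a dynamical variable}

By the inverse function theorem,
$F$ has a smooth local inverse $r=\Psi(J)$, with $\Psi(1)=r_0$, on a ball
\begin{equation}
\Ball=\{J\in L^\infty:\|J-1\|_\infty<\rho\},
\quad
0<\rho<\tfrac12 .
\end{equation}
We take $\rho$ so small that $\Psi$ and its first three derivatives are bounded on $\Ball$,
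and that $r=\Psi(J)$ has a uniform positive lower bound.
Then so does $A(r^2)=J/r$.

The first two derivatives of $F$ are given by
\begin{equation}
\begin{aligned}
F'(r)h&=A(r^2)h+2rA(rh),\\
F''(r)[h_1,h_2]&=2h_1A(rh_2)+2h_2A(rh_1)+2rA(h_1h_2).
\end{aligned}
\end{equation}
Since $A$ is bounded, symmetric and non-negative on $L^2$,
the operator $F'(r)$ extends to a bounded symmetric operator on $L^2$
with $F'(r)\geq\inf A(r^2)>0$.
Its inverse on $L^2$ extends $S=\Psi'(J)$.
Moreover, $\Psi''(J)[h_1,h_2]=-SF''(r)[Sh_1,Sh_2]$,
where $S$ and $A$ are bounded on both $L^2$ and $L^\infty$.
We arrive at the following estimates.

\begin{lem}\label{lem:inverse}
Uniformly for $J\in\Ball$, the operator $S=\Psi'(J)$ is symmetric on $L^2$, and
\begin{equation}\label{Sbounds}
C^{-1}\|h\|_2^2\leq(Sh,h)\leq C\|h\|_2^2,
\quad
\|\Psi''(J)[h_1,h_2]\|_2\leq C\|h_1\|_\infty\|h_2\|_2 .
\end{equation}
\end{lem}

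In terms of $J$, equation \eqref{ham} reads $SJ_t+J_a=0$.
This is a nonlocal instance of the symmetrization of a conservation law by a convex energy \cite{FriLax}.

\section{Non-conservative solutions}\label{sec:solutions}

In the stationary sheet, energy is emitted at $a=0$ and absorbed at $a=L$ at equal rates.
We will now upset this balance in two ways.

\subsection{Separable solutions}

For small $\lambda>0$, the map
\begin{equation}
J\mapsto1+\frac\lambda2\int_0^a\Psi(J)\,da'
\end{equation}
is a contraction of the closed ball $\|J-1\|_\infty\leq\rho/2$.
If $J$ is its fixed point, then $R=\Psi(J)$ satisfies $F(R)_a=\frac12\lambda R$.
Since $F$ is homogeneous of degree three,
the function $r=(\lambda(1+t))^{-1/2}R$ has
\begin{equation}
r_t=-\tfrac12\lambda(\lambda(1+t))^{-3/2}R=-F(r)_a ,
\end{equation}
and hence it is a positive solution on every interval $[0,\tau]$.
The corresponding amplitude is $p=R^2/(\lambda w^2(1+t))$.
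Proposition~\ref{prop:balance} thereby gives our first main result.

\begin{thm}\label{thm:separable}
There is a non-zero field $U\in\Z$, real analytic off the line $y=0$, such that
\begin{equation}\label{separable}
u(t,x,y)=\frac{U(x,y)}{1+t}
\end{equation}
is a weak solution of the Euler-$\alpha$ equations on $\T^2$ for all $t\geq0$.
Its energy is $H(U)/(1+t)^2$.
\end{thm}

The weak equation for this solution says that $Q(U,\phi)=-\ip{U}{\phi}$.
Hence $U/(t-1)$ is also a weak solution for $0\leq t<1$,
and its energy becomes infinite at $t=1$.

\subsection{Non-uniqueness}

The weak formulation imposes no boundary condition on equation \eqref{ham},
even though there is an inflow at $a=0$.
We are therefore free to prescribe one.

\begin{thm}\label{thm:nonunique}
Let $u_0\in\Z$ be the stationary sheet $u_p$ with $p=r_0^2/w^2$.
For every $\tau>0$ there is $\delta>0$ with the following property.
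To each $\theta\in C^\infty(\Rnum)$ that vanishes for $t\leq0$
and satisfies $\|\theta\|_{C^3([0,\tau])}\leq\delta$,
there corresponds a weak solution $u\in C^1([0,\tau];\Z)$ on $\T^2$ such that
\begin{equation}\label{rate}
u(0)=u_0,
\quad
\frac{d}{dt}H(u)=c(t)\theta(t),
\quad
2\gamma\leq c(t)\leq6\gamma .
\end{equation}
Functions $\theta$ that differ on $[0,\tau]$ give different solutions.
\end{thm}

\begin{proof}
We will construct a positive solution $r=\Psi(J)$ of equation \eqref{ham}
with $J(t)\in\Ball$ and
\begin{equation}\label{bc}
J(0,a)=1,
\quad
J(t,0)-J(t,L)=\theta(t).
\end{equation}
Then equation \eqref{balance} gives the relations \eqref{rate},
with $c=2\gamma(J(t,0)+J(t,L))$.
The last assertion also follows, because $u$ determines in turn $p$, $r$, $J$ and $\theta$.

Put $b(a)=\frac12-a/L$ and $J=1+\theta b+W$.
The problem becomes
\begin{equation}\label{Weqn}
\partial_t\Psi(J)+W_a=\theta/L,
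\quad
W(0,a)=0,
\quad
W(t,0)=W(t,L).
\end{equation}
Only $t$-derivatives will be applied to this equation,
so no regularity of $r_0$ or $A$ with respect to $a$ is required.

\emph{Approximation.}
Let $\Pi_N$ be the orthogonal projection of $L^2$ onto the space $V_N$
of real trigonometric polynomials with period $L$ and degree at most $N$.
We seek $W(t)\in V_N$ such that
\begin{equation}\label{galerkin}
\Pi_N\partial_t\Psi(J)+W_a=\theta/L,
\quad
W(0)=0 .
\end{equation}
By Lemma~\ref{lem:inverse}, $\Pi_NS$ is invertible on $V_N$.
Hence this is a system of ODEs for $W$ with a smooth right side, as long as $J\in\Ball$.
Its solution vanishes for $t\leq0$, so all $t$-derivatives of $W$ vanish at $t=0$.

Write $W_j=\partial_t^jW$.
Differentiation of equation \eqref{galerkin} gives
\begin{equation}\label{differentiated}
\Pi_N(SW_{j+1}+E_j)+\partial_aW_j=\theta^{(j)}/L,
\quad
j=0,1,2,
\end{equation}
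where
\begin{equation}
\begin{gathered}
E_0=\theta'Sb,
\quad
E_1=\theta''Sb+\Psi''[J_t,J_t],
\\
E_2=\theta'''Sb+3\Psi''[J_t,J_{tt}]+\Psi'''[J_t,J_t,J_t].
\end{gathered}
\end{equation}

\emph{Uniform bounds.}
Define $Y(t)>0$ by
\begin{equation}
Y^2=\delta^2+\sum_{j=0}^2(SW_j,W_j).
\end{equation}
All constants below are independent of $N$, $\delta$ and $\tau$.
By Lemma~\ref{lem:inverse},
the $L^2$ norms of $W_0$, $W_1$, $W_2$, $J_t$, $J_{tt}$ are at most $CY$.
Equation \eqref{differentiated} with $j=0$ and $j=1$ then yields
\begin{equation*}
\|W\|_{H^1}\leq CY,
\quad
\|W_t\|_{H^1}\leq CY+CY\|J_t\|_\infty .
\end{equation*}
On the other hand, $\|J_t\|_\infty\leq\delta+C\|W_t\|_{H^1}$,
so the last term can be absorbed when $Y$ is small.
Hence there is a constant $0<Y_0\leq1$ such that $Y\leq Y_0$ implies
\begin{equation}\label{supbounds}
\|J-1\|_\infty\leq\rho/2,
\quad
\|W\|_{H^1}+\|W_t\|_{H^1}+\|J_t\|_\infty\leq CY .
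\end{equation}
In that case $\|E_j\|_2\leq C(\delta+Y^2)$ for $j=0,1,2$.

We take the inner product of equation \eqref{differentiated} with $W_j\in V_N$.
The term $(\partial_aW_j,W_j)$ vanishes by periodicity.
Using the symmetry of $S$, we obtain
\begin{equation}
YY'=\sum_{j=0}^2\Big(\tfrac12(\Psi''[J_t,W_j],W_j)+(\theta^{(j)}/L-E_j,W_j)\Big)
\leq C_1(\delta+Y^2)Y
\end{equation}
while $Y\leq Y_0$.
Choose $\delta$ so that $(1+2C_1\tau)\delta<\sqrt\delta\leq Y_0$.
Since $Y(0)=\delta$, and $Y'\leq2C_1\delta$ whenever $Y\leq\sqrt\delta$,
the value $\sqrt\delta$ cannot be reached for $t\leq\tau$.
The bounds \eqref{supbounds} therefore persist,
and the solution $W=W^N$ of system \eqref{galerkin} exists on $[0,\tau]$.

\emph{Passage to the limit.}
The functions $W^N$ and $W^N_t$ are uniformly bounded in $H^1$,
and are uniformly Lipschitz in $t$ with values in $L^2$.
By the inequality $\|h\|_\infty^2\leq C\|h\|_2\|h\|_{H^1}$,
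they are equicontinuous on $[0,\tau]\times[0,L]$.
A subsequence of $W^N$ thus converges in $C^1([0,\tau];C^0([0,L]))$ to a function $W$.
The corresponding $J$ satisfies $\|J-1\|_\infty\leq\rho/2$ and conditions \eqref{bc}.
Along this subsequence, $\Psi(J^N)\to\Psi(J)$ in $C^1([0,\tau];L^\infty)$.
Hence $\Pi_N\partial_t\Psi(J^N)\to\partial_t\Psi(J)$ in $L^2$ for each $t$,
and equation \eqref{Weqn} holds in the sense of distributions on $(0,L)$.
So $r=\Psi(J)$ is the required positive solution.
\end{proof}

In particular, the functions $\theta=-\epsilon e^{-1/t}$, $t>0$, with $\epsilon>0$ small,
give a continuum of solutions that have the same initial velocity and strictly decreasing energy.

\section{The Onsager threshold}\label{sec:threshold}

We now return to $\T^d$ with $d=2,3$.
A weak solution $(u^1,u^2)$ on $\T^2$ gives a weak solution $(u^1,u^2,0)$ on $\T^3$
that is independent of the third coordinate.
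Indeed, both sides of equation \eqref{weak} then involve only
the average of $(\phi^1,\phi^2)$ over that coordinate,
and this average is divergence-free on $\T^2$.
The regularity in Lemma~\ref{lem:regularity} is retained, and the energy is multiplied by $2\pi$.

To show how little room is left,
we record a slight sharpening of the conservation criterion in Ref.~\cite{BeeNov}.
Its proof is the usual commutator argument \cite{DiPLio,ConETit}.

\begin{prop}\label{prop:rigid}
A weak solution with $\nabla u\in L^3((0,\tau)\times\T^d)$ has constant energy.
\end{prop}

\begin{proof}
Since $u$ has zero mean, $u\in L^3(0,\tau;W^{1,3})$.
Let a subscript $\epsilon$ denote convolution in space
with an even mollifier supported in a ball of radius $\epsilon$.
By equation \eqref{weak}, the Fourier coefficients of $u$ are $C^1$ in $t$,
with derivatives that grow at most polynomially in the frequency.
Hence $u_\epsilon$ is $C^1$ in $t$ with values in smooth fields, and
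\begin{equation*}
H(u_\epsilon(t))-H(u_\epsilon(0))=2\int_0^tQ(u,(u_\epsilon)_\epsilon)\,dt' .
\end{equation*}
The terms in expression \eqref{Q} that contain only first derivatives of $\phi$
converge to their values at $\phi=u$.
These values add up to zero:
$\int u^iu^k\partial_ku^i=0$ by incompressibility, and the other two terms cancel pointwise.

The remaining term is $\alpha^2$ times a sum, over $h=\partial_ju^i$, of the integrals
\begin{equation*}
\int(u^kh)_\epsilon\partial_kh_\epsilon
=\int\big((u^kh)_\epsilon-u^kh_\epsilon\big)\partial_kh_\epsilon ,
\end{equation*}
where incompressibility has been used again.
The bound $\|u(\cdot-z)-u\|_{L^3}\leq|z|\|\nabla u\|_{L^3}$ shows that
each integral is at most
$C\|\nabla u\|_{L^3}^2\,\epsilon\|\nabla h_\epsilon\|_{L^3}$ in absolute value.
For $h\in L^3$, the quantity $\epsilon\|\nabla h_\epsilon\|_{L^3}$ is bounded by $C\|h\|_{L^3}$,
and it tends to zero by density of smooth functions.
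Dominated convergence in time now gives $H(u(t))=H(u(0))$.
\end{proof}

We have $B^s_{3,\infty}\subset W^{1,3}$ for $s>1$,
and $B^1_{3,\infty}\subset B^s_{3,\infty}$ for $s\leq1$.
Combining Proposition~\ref{prop:rigid} with
Theorems~\ref{thm:separable} and~\ref{thm:nonunique} and Lemma~\ref{lem:regularity},
we reach the main result.

\begin{thm}\label{thm:main}
Let $d=2$ or $3$, $\alpha>0$, and $\tau>0$.
The Euler-$\alpha$ equations on $\T^d$ possess a continuum of weak solutions
that share one initial velocity, have strictly decreasing energy, and satisfy
\begin{equation}
u\in C^1([0,\tau];B^1_{3,\infty}\cap C^{1/3}\cap H^\beta)
\text{ for all }\beta<\tfrac43,
\quad
\nabla u\in L^\infty(0,\tau;L^{3,\infty}).
\end{equation}
They also possess a global weak solution with this regularity whose energy decreases to zero.
Energy is conserved by all weak solutions in
$C^0([0,\tau];H^1)\cap L^3(0,\tau;B^s_{3,\infty})$
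if and only if $s>1$.
In particular, Conjecture~1 of Ref.~\cite{BeeNov} is true.
\end{thm}

Since $H^{4/3}(\T^2)\subset W^{1,3}(\T^2)$,
the threshold on the Sobolev scale is also determined in two dimensions.

\begin{cor}
Let $\beta\geq1$.
Energy is conserved by all weak solutions in $C^0([0,\tau];H^\beta(\T^2))$
if and only if $\beta\geq4/3$.
\end{cor}

\section{Conclusions}\label{sec:remarks}

The reduction that produces multi-peakons in one dimension
also produces an invariant class of weak solutions \eqref{sheet} of the Euler-$\alpha$ equations.
Within this class, the failure of energy conservation at the critical regularity
becomes a boundary flux \eqref{balance} for a symmetric hyperbolic equation on an interval.
This has allowed us to settle the Onsager conjecture for these equations, including its endpoint,
and to show that requiring the energy to decrease does not restore uniqueness there.

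The solutions obtained here are special.
Their energy is exchanged at $2n$ fixed points of $\T^2$, or along $2n$ circles in $\T^3$,
and their initial velocities are already singular.
The less regular solutions in Ref.~\cite{BeeNov}, by comparison, can join two given smooth flows.
Several questions remain:
\newline
$\bullet$
decide whether a non-conservative solution in $L^3_tB^1_{3,\infty}$ can start from smooth data;
\newline
$\bullet$
close the gap $4/3\leq\beta<3/2$ on the Sobolev scale in three dimensions,
where axisymmetric sheets with a point singularity are a natural candidate;
\newline
$\bullet$
determine which flux at the singular points, if any, is selected by a vanishing viscosity limit.

\appendix
\section{Tools from harmonic analysis}

\subsection{Proof of Lemma~\ref{lem:regularity}}

Let $\|p\|_\X\leq1$.
The amplitude \eqref{up} satisfies
$|m(x)|\leq C\sum_{i=1}^{2n}|x-x_i|^{-2/3}$,
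where $x_i=\pi i/n$ and distances are measured on $\T$.
The multiplier in expression \eqref{sheet} is a smooth symbol of order $-2$ away from the origin.
By rescaling and Poisson summation,
$\Delta_ju_p$ is the convolution of $m(x)\delta(y)$ with a kernel bounded by
$C(1+2^j|x|)^{-2}(1+2^j|y|)^{-2}$.
We use the elementary inequality
\begin{equation*}
\int_\Rnum(1+|X-X'|)^{-2}|X'|^{-2/3}\,dX'\leq C(1+|X|)^{-2/3}
\end{equation*}
with $X=2^j(x-x_i)$, which gives
\begin{equation}
|\Delta_ju_p(x,y)|\leq C2^{-j/3}(1+2^j|y|)^{-2}\sum_{i=1}^{2n}(1+2^j|x-x_i|)^{-2/3}.
\end{equation}
Hence $\|\Delta_ju_p\|_{L^\infty}\leq C2^{-j/3}$ and $\|\Delta_ju_p\|_{L^2}\leq C2^{-4j/3}$,
so that $\|u_p\|_\Z\leq C$.

Now let $\|u\|_\Z\leq1$.
The embedding in $H^\beta$ for $\beta<4/3$ is immediate, and
\begin{equation*}
\|\Delta_ju\|_{L^3}\leq\|\Delta_ju\|_{L^2}^{2/3}\|\Delta_ju\|_{L^\infty}^{1/3}\leq2^{-j}.
\end{equation*}
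Finally, Bernstein's inequality yields
\begin{equation*}
\Big\|\sum_{i\leq j}\nabla\Delta_iu\Big\|_{L^\infty}\leq C_02^{2j/3},
\quad
\Big\|\sum_{i>j}\nabla\Delta_iu\Big\|_{L^2}\leq C_02^{-j/3}.
\end{equation*}
By Chebyshev's inequality,
the set where $|\nabla u|>2C_02^{2j/3}$ has measure at most $2^{-2j}$, for every $j\geq0$.
Since the torus has finite measure, this is the required bound in $L^{3,\infty}$.

\subsection{Proof of Lemma~\ref{lem:model}}

(i)
The kernel of $K_\infty$ is
\begin{equation}
G_\infty(\xi,\xi')=\frac2\pi\sum_{k\geq1}\frac{\sin k\xi\sin k\xi'}{k}
=\frac1{2\pi}\log\Big(1+\frac{\sin\xi\sin\xi'}{\sin^2\frac12(\xi-\xi')}\Big)>0 .
\end{equation}
We must show that $\int_0^\pi G_\infty(\xi,\xi')w(\xi')^{-2}d\xi'$ is comparable to $w(\xi)$.
By reflection about $\pi/2$, we can assume $\xi\leq\pi/2$.
For $\xi/2<\xi'<\xi$ the kernel is at least $(\log2)/(2\pi)$,
which gives a lower bound $c\,\xi^{1/3}$.
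For $\xi'\geq3\pi/4$ the kernel is at most $C\xi$, and this range contributes $O(\xi)$.
The range $\xi'<3\pi/4$ contributes at most
\begin{equation*}
C\int_0^\infty\log\Big(1+\frac{\pi^2\xi\xi'}{(\xi-\xi')^2}\Big)\frac{d\xi'}{\xi'^{\,2/3}}
=C\xi^{1/3}\int_0^\infty\log\Big(1+\frac{\pi^2s}{(1-s)^2}\Big)\frac{ds}{s^{2/3}},
\end{equation*}
and the last integral converges.

(ii)
Let $g=K_\infty p$, which is bounded by part (i),
and write $g=g_+-g_-$ on $(0,\pi)$ with $g_\pm=\max(\pm g,0)$.
For $s>0$, let $\mathcal P_s$ multiply the $k$th sine coefficient by $e^{-sk}$.
Its norm on $L^2((0,\pi),d\xi)$ is $e^{-s}$.
Its kernel is the difference of the values of the periodic Poisson kernel at $\xi-\xi'$ and $\xi+\xi'$,
which is non-negative because $\cos(\xi-\xi')\geq\cos(\xi+\xi')$.
Therefore
\begin{equation*}
\int_0^\pi(g-\mathcal P_sg)g_+\,d\xi
\geq\int_0^\pi(g_+-\mathcal P_sg_+)g_+\,d\xi
\geq(1-e^{-s})\int_0^\pi g_+^2\,d\xi .
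\end{equation*}
A comparison of sine coefficients shows that
$s^{-1}(g-\mathcal P_sg)=s^{-1}\int_0^s\mathcal P_{s'}p\,ds'$,
and this tends to $p$ in $L^1$ as $s\to0$.
Dividing by $s$ and taking the limit, we obtain
$\int_0^\pi g_+^2\,d\xi\leq\int_0^\pi pg_+\,d\xi$.
The right side is non-positive by hypothesis, so $g_+=0$.

\end{document}
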